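\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ara}{\operatorname{ara}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}

\title[Arithmetical rank of a lattice ideal]
{The arithmetical rank of a lattice ideal is at most twice its height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_{L,\rho}$ be a lattice ideal of height $r$ over any field. We prove that its radical is generated up to radical by $2r$ polynomials, whatever the number of variables. There are toric ideals of height $r$ which need $2r-1$. We also give a finer bound in terms of the faces of the associated cone. It shows that toric ideals of vectors in general position, and all generic lattice ideals, are almost set-theoretic complete intersections.
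\end{abstract}
\maketitle

\section{Introduction}

The arithmetical rank of a lattice ideal is the least number of equations which define its variety as a set. When the equations are required to be binomials the situation is well understood. A.~Katsabekis, M.~Morales and A.~Thoma \cite{KMT2} characterized the sets of binomials that generate the radical up to radical, and their criterion explains why these sets can be very large. Much less is known for arbitrary polynomials, see \cite{KMT, KT}. Upper bounds have been found for special classes, mostly with a simplex cone, see \cite{B1, B2, BMT, K}. In particular, a lattice ideal whose configuration of vectors is full is an almost set-theoretic complete intersection in characteristic zero and a set-theoretic complete intersection in positive characteristic, see \cite{BMT} and \cite[Theorem 4.4]{KMT2}. For an arbitrary lattice ideal, the only upper bound that we know of in the literature is the number of variables \cite{EE}. In this article we bound the arithmetical rank of every lattice ideal in terms of its height.

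Let $(L,\rho)$ be a partial character on $\mathbb{Z}^m$ with $L$ nonzero and positive, and let $\sigma_L$ be the associated cone, see section 2. Every face $E$ of $\sigma_L$ determines a sublattice $L_E$, which consists of the vectors of $L$ supported on $E$.

\begin{defn}
The \emph{face length} $\ell(L)$ is the largest integer $k$ for which there are faces $E_1,\dots,E_k$ of $\sigma_L$ with
$$0\neq L_{E_1}\subsetneq L_{E_2}\subsetneq\cdots\subsetneq L_{E_k}.$$
\end{defn}

The face length is at most the rank of $L$. It equals $1$ when the vectors on every proper face are linearly independent. The next theorem is our main result.

\medskip
\noindent\textbf{Theorem \ref{main}.} \emph{Let $K$ be any field and $(L,\rho)$ a partial character on $\mathbb{Z}^m$, where $L$ is a positive lattice of rank $r\geq 1$. Then}
$$r\leq \ara(I_{L,\rho})\leq r+\ell(L)\leq 2r.$$

By a theorem of W.~Bruns and R.~Schw\"anzl \cite{BS}, the largest arithmetical rank in height $r$ is therefore $2r-1$ or $2r$. For comparison, the projective dimension in height $r$ can be as large as $2^r-1$ \cite{PS2}, and the number of binomials needed is unbounded already for $r=2$.

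The proof uses three earlier ideas. By a theorem of M.~Boraty\'nski \cite{Bo}, it is enough to find equations in a neighbourhood of the variety. We pass from small faces to larger ones by an abstract form of a determinantal construction of M.~Barile and N.~Terai \cite{BT}. Finally, we count the terms of least value at a valuation, as in the description of the analytic spread of a monomial ideal by its Newton polyhedron \cite{Bi}. The new ingredient is a finite family of binomials and monomials, with exponents chosen so that at most $r+\ell(L)$ of them have least value at the same time.

In section 4 we remove the positivity assumption from the bound $2r$. We also prove that almost every toric ideal is an almost set-theoretic complete intersection. This extends the bound known for full configurations to cones with any number of extreme rays.

\section{Basics on lattice ideals}

Let $K$ be a field, $R=K[x_1,\dots,x_m]$ and $[m]=\{1,\dots,m\}$. For $u\in\mathbb{R}^m$ we write $u_+$ and $u_-$ for its positive and negative parts, and $\|u\|=\sum|u_i|$. Inequalities between vectors are meant coordinatewise. The indicator vector of $S\subset[m]$ is $\one_S$.

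A \emph{partial character} $(L,\rho)$ consists of a sublattice $L\subset\mathbb{Z}^m$ and a homomorphism $\rho:L\to K^*$. The \emph{lattice ideal} $I=I_{L,\rho}$ is generated by the binomials
$$B(u)=x^{u_+}-\rho(u)x^{u_-},\qquad u\in L.$$
Its height is $r=\rank L$, see \cite{ES}. Its \emph{arithmetical rank} $\ara(I)$ is the least $s$ such that $\rad(I)=\rad(f_1,\dots,f_s)$ for some polynomials $f_i$. If the $f_i$ are required to be binomials we obtain $\operatorname{bar}(I)$. The ideal is an \emph{almost set-theoretic complete intersection} if $\ara(I)\leq r+1$.

Unless stated otherwise, $L$ is nonzero and \emph{positive}, that is $L\cap\mathbb{N}^m=\{0\}$. Put $n=m-r$ and choose $a_1,\dots,a_m\in\mathbb{Z}^n$ whose space of linear relations is $L\otimes\mathbb{Q}$. These vectors span a strongly convex cone $\sigma_L$. We identify a face of $\sigma_L$ with the set of indices $i$ such that $a_i$ lies on it. Thus $\emptyset$ and $[m]$ are faces. The smallest face containing $S\subset[m]$ is denoted by $\overline S$. For a face $E$ we put $L_E=\{u\in L\mid \supp u\subset E\}$. By \cite[Lemma 3.3]{KMT2}, every $u\in L$ satisfies
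\begin{equation}\label{face}
\supp u_+\subset E\iff \supp u_-\subset E\iff u\in L_E .
\end{equation}

The \emph{core} $E^\circ$ of a face $E$ is the smallest face containing the supports of all vectors of $L_E$. Then $L_{E^\circ}=L_E$. A nonempty face which equals its core is called \emph{essential}. The core of $E$ is essential or empty, and it contains every essential face contained in $E$. It follows that $G\vee G':=\overline{G\cup G'}$ is essential when $G$ and $G'$ are.

The \emph{level} $\lambda(G)$ of an essential face $G$ is the largest number of members of a chain of essential faces ending in $G$. We put $\lambda(\emptyset)=0$. The largest level is $\ell:=\ell(L)$. Since $L/L_G$ is torsion free, the rank of $L_G$ increases strictly along such a chain. Hence $\ell\leq r$.

\begin{lem}\label{kappa}
There are a rational number $0<\kappa\leq1$ and vectors $c_S\in L_{\overline S}\otimes\mathbb{Q}$, for $S\subset[m]$, such that $\kappa\one_{\overline S}+c_S\leq\one_S$.
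\end{lem}
\noindent\textbf{Proof.} The vector $\sum_{i\in S}a_i$ lies in the relative interior of the face $\overline S$. So for all small rational $\kappa>0$ we can write
$$\sum_{i\in S}a_i-\kappa\sum_{i\in\overline S}a_i=\sum_{i\in \overline S}d_ia_i$$
with rational $d_i\geq0$. Put $d_i=0$ for $i\notin\overline S$ and take $c_S=\one_S-\kappa\one_{\overline S}-d$. \hfill$\square$

\medskip
All zero sets are taken in the prime spectrum. The \emph{support} of a prime $\p\subset R$ is $\supp\p=\{i\mid x_i\notin\p\}$.

\begin{lem}\label{points}
Let $\p$ be a prime of $R$ and $E$ a face.
\begin{enumerate}
\item[(i)] If $\p\supset I$, then $\supp\p$ is a face.
\item[(ii)] If $\supp\p\subset E$ and $B(u)\in\p$ for all $u\in L_E$, then $\p\supset I$.
\item[(iii)] If $E\subset\supp\p$ and $B(u)\in\p$ for all $u$ in a basis of $L_E$, then $B(u)\in \p$ for all $u\in L_E$.
\end{enumerate}
\end{lem}
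\noindent\textbf{Proof.} (i) Let $S=\supp\p$ and let $u\in L$ be a positive multiple of $c_S$. Then $\supp u_+\subset S$ and $\overline S\setminus S\subset\supp u_-$. Since $x^{u_+}\notin\p$, also $x^{u_-}\notin\p$. Hence $S=\overline S$.

(ii) For $u\in L\setminus L_E$ both monomials of $B(u)$ lie in $\p$, by (\ref{face}).

(iii) The map $u\mapsto x^u/\rho(u)$ is a homomorphism from $L_E$ to the multiplicative group of the residue field of $\p$. \hfill$\square$

\begin{defn}
Let $\Lambda$ be a Noetherian ring. A closed set $Y\subset\Spec\Lambda$ is \emph{isolated by} $f_1,\dots,f_s\in\Lambda$ if it is an open subset of $V(f_1,\dots,f_s)$.
\end{defn}

In this case $V(f_1,\dots,f_s)$ is the disjoint union of $Y$ and a closed set $Z$. So there is an element $e\in\Lambda$ with $e(1-e)\in(f_1,\dots,f_s)$, such that $e$ vanishes on $Y$ and $1-e$ vanishes on $Z$.

\begin{lem}\label{conormal}
\begin{enumerate}
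\item[(i)] If $Y$ is isolated by $f_1,\dots,f_s$, then these elements generate $J/J^2$ for some ideal $J$ with $V(J)=Y$. Conversely, elements of an ideal $J$ which generate $J/J^2$ isolate $V(J)$.
\item[(ii)] A finite disjoint union of closed sets, each isolated by $s$ elements, is isolated by $s$ elements.
\end{enumerate}
\end{lem}
\noindent\textbf{Proof.} For (i) take $J=(f_1,\dots,f_s,e)$. The converse is Nakayama's lemma. Part (ii) follows from (i) and the Chinese remainder theorem. \hfill$\square$

\begin{thm}[Boraty\'nski \cite{Bo}]\label{bor}
A closed subset of $\Spec R$ which is isolated by $s$ polynomials is the zero set of $s$ polynomials.
\end{thm}
\noindent\textbf{Proof.} We recall the argument. Over $R_{e(1-e)}$ the row $(f_1,\dots,f_s)$ is unimodular. By Suslin's theorem \cite[Chapter III]{La}, the row $f'=(f_1,\dots,f_{s-1},f_s^{(s-1)!})$ is then the first row of an invertible matrix. Use this matrix to glue the free modules of rank $s$ over $R_{1-e}$ and $R_e$. The linear forms $f'$ and $(1,0,\dots,0)$ glue to a linear form on a projective $R$-module of rank $s$, and its zero set is $Y$. This module is free by the Quillen--Suslin theorem. \hfill$\square$

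\medskip
The next lemma is modelled on Case 1 in the proof of \cite[Theorem 1]{BT}.

\begin{lem}\label{glue}
Let $W\subset\Spec\Lambda$ be closed and $\tau\in\Lambda$. Suppose that $W\cap V(\tau)$ is isolated by $\tau,h_1,\dots,h_s$, and that $W\setminus V(\tau)$ is isolated in $\Spec\Lambda_\tau$ by $s$ elements. Then $W$ is isolated by $s+1$ elements.
\end{lem}
\noindent\textbf{Proof.} By Lemma \ref{conormal} there are an ideal $J\subset\Lambda_\tau$ with $V(J)=W\setminus V(\tau)$ and elements $f_1,\dots,f_s$ generating $J/J^2$. After multiplying them by a power of $\tau$ we may assume that $f_i\in\tau\Lambda$. Then they vanish on $W$.

Let $\mathfrak a$ be the ideal of all elements of $\Lambda$ which vanish on $W$ and whose image lies in $J^2$. Then $V(\mathfrak a)=W$. Each $h_i$ vanishes on $V(\mathfrak a+(\tau))$, so some power of $h_i$ is congruent modulo $\tau$ to an element $h_i'\in\mathfrak a$. Put $g_i=h_i'+f_i$. The $g_i$ vanish on $W$, and
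$$V(\tau,g_1,\dots,g_s)=V(\tau,h_1,\dots,h_s)=(W\cap V(\tau))\cup Z,$$
where $Z$ is closed and disjoint from $W$.

The $g_i$ also generate $J/J^2$, so $W\setminus V(\tau)$ is open in $V(g_1,\dots,g_s)$. Hence the closure $W'$ of $V(g_1,\dots,g_s)\setminus W$ meets $W$ only inside $V(\tau)$. Therefore $\tau^k=g_0+g_0'$ for some $k\geq 1$, where $g_0$ vanishes on $W$ and $g_0'$ vanishes on $W'$. We get
$$W\subset V(g_0,g_1,\dots,g_s)=W\cup(W'\cap V(\tau))\subset W\cup Z.$$
Thus $g_0,\dots,g_s$ isolate $W$. \hfill$\square$

\section{Radical generation by polynomials}

We first construct a cone which indexes the terms of our equations. Fix an integer $\beta$ such that $\kappa\beta\geq\|c_S\|+2$ for all $S$. Let $\mathcal C$ be the set of families $y=(\theta_G,u_G)_G$, indexed by the essential faces, with
$$\theta_G\in\mathbb{R},\qquad u_G\in L_G\otimes\mathbb{R},\qquad \|u_G\|\leq\beta^{\lambda(G)}\theta_G .$$
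This is a strongly convex rational polyhedral cone. We call $(\theta_G,u_G)$ the \emph{component} of $y$ at $G$, and $\lambda(G)$ its level. Put
$$w(y)=\sum_G\theta_G\one_G,\qquad u(y)=\sum_Gu_G,\qquad z^{(i)}(y)=\sum_{\lambda(G)\geq i}(\theta_G\one_G+u_G),$$
and $z(y)=z^{(1)}(y)=w(y)+u(y)$. With $D=m+3\beta^\ell+1$ define, for $1\leq i\leq\ell$,
$$\varphi_i(y)=\sum_{\lambda(G)=i}\bigl(D\theta_G-2\|u_G\|\bigr)-\|z^{(i)}(y)\|.$$
The following properties are immediate from the definition and the triangle inequality.
\begin{enumerate}
\item[(P1)] $\varphi_i(y)$ depends only on the components of level at least $i$.
\item[(P2)] $\varphi_i(y+y')\geq\varphi_i(y)+\varphi_i(y')$. The inequality is strict if $z^{(i)}(y)$ and $z^{(i)}(y')$ have strictly opposite signs in some coordinate.
\item[(P3)] $\varphi_i(y)>0$ if $i$ is the largest level of a nonzero component of $y$.
\end{enumerate}

Subdivide $\mathcal C$ into closed cells according to the signs of the coordinates of all the vectors $u_G$ and $z^{(i)}$. On each cell the maps $\varphi_i$ and $y\mapsto z(y)_+$ are linear. Let $\Y$ be a finite set consisting of one nonzero rational point on each extreme ray of each cell. Every $y\in\mathcal C$ is a positive combination of elements of $\Y$ lying in one cell. We call this a \emph{decomposition} of $y$.

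Let $e_G$ be the point whose only nonzero component is $(1,0)$ at $G$. It spans an extreme ray of every cell containing it, so we may assume that $e_G\in\Y$. We call these elements \emph{central}. If a cell contains $\sum\theta_Ge_G$, then it contains each $e_G$ with $\theta_G>0$. Hence every noncentral element of $\Y$ has some $u_G\neq0$.

Let $F$ be an essential face or the empty face, and let $j=\lambda(F)$. We put
$$\Y_F=\{e_G\mid\lambda(G)>j\}\cup\{y\in\Y\mid u_G\neq0\text{ for some }G\not\subset F\}.$$
A point of $\mathcal C$ is \emph{high} if all its nonzero components have level greater than $j$. A decomposition of a high point uses only high elements of $\Y$, and these belong to $\Y_F$. We write $\Phi=(\varphi_\ell,\dots,\varphi_{j+1})$ and compare its values lexicographically. Given $\alpha\in\mathbb{R}^m_{\geq0}$ and $y_1,\dots,y_k\in\mathcal C$, we say that $(\alpha;y_1,\dots,y_k)$ is \emph{beaten} if there is a high point $\bar y$ such that
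$$z(\bar y)_+\leq\alpha\ \text{ in the coordinates outside }F,\qquad \Phi(\bar y)>\Phi(y_1)+\cdots+\Phi(y_k).$$

\begin{lem}\label{beaten}
Let $F$ be as above, with $j<\ell$.
\begin{enumerate}
\item[(a)] If $y\in\mathcal C$ has a nonzero component at some $G\not\subset F$ with $\lambda(G)\leq j$, then $(z(y)_+;y)$ is beaten.
\item[(b)] Let $y,y'\in\mathcal C$ have no such component. Suppose that the faces of level greater than $j$ at which $y+y'$ has a nonzero component do not form a chain, or that $z(y)$ and $z(y')$ have strictly opposite signs in a coordinate outside $F$. Then $(z(y)_++z(y')_+;y,y')$ is beaten.
\item[(c)] If $y\in\Y_F$ is not central, then $(w(y);y)$ is beaten.
\end{enumerate}
\end{lem}
\noindent\textbf{Proof.} Let $G,G'$ be essential faces such that the level of $H=G\vee G'$ exceeds the levels of both. Let $(1,u)$ and $(1,u')$ be admissible components at $G$ and $G'$. Their \emph{merge} is the component $(\kappa,\,c_{G\cup G'}+u+u')$ at $H$. It is admissible, because
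$$\|c_{G\cup G'}+u+u'\|\leq\|c_{G\cup G'}\|+2\beta^{\lambda(H)-1}\leq\kappa\beta^{\lambda(H)}.$$
By Lemma \ref{kappa}, its contribution to $z$ is at most $(\one_G+u)+(\one_{G'}+u')$.

(a) Delete from $y$ the components at faces contained in $F$. For every $G\not\subset F$ with $\lambda(G)\leq j$ and $\theta_G>0$, delete the component at $G$ and add $\theta_G$ times the merge of $(1,u_G/\theta_G)$ at $G$ with $(1,0)$ at $F$. Since $\lambda(G\vee F)>j$, the resulting point $\bar y$ is high. Outside $F$ we have $z(\bar y)\leq z(y)$. Moreover $\bar y$ is the sum of the part of $y$ of level greater than $j$ and a nonzero high point. So $\Phi(\bar y)>\Phi(y)$ by (P1)--(P3).

(b) Let $\hat y=(\theta_G,u_G)_G$ be the part of $y+y'$ of level greater than $j$. Outside $F$ we have $z(y)=z^{(j+1)}(y)$ and $z(y')=z^{(j+1)}(y')$, hence $z(\hat y)=z(y)+z(y')$. By (P1) and (P2), $\Phi(\hat y)\geq\Phi(y)+\Phi(y')$ in every entry. In the case of opposite signs the inequality is strict for $\varphi_{j+1}$, and we take $\bar y=\hat y$.

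In the other case there are incomparable faces $G,G'$ with $\delta=\min(\theta_G,\theta_{G'})>0$. Subtract from $\hat y$ the components $\delta(1,u_G/\theta_G)$ and $\delta(1,u_{G'}/\theta_{G'})$, and add $\delta$ times the corresponding merge. This gives a high point $\bar y$ with $z(\bar y)\leq z(\hat y)$. The operation does not change $\varphi_i$ for $i>\lambda(G\vee G')$, and it increases $\varphi_i$ for $i=\lambda(G\vee G')$. Hence $\Phi(\bar y)>\Phi(\hat y)$.

(c) Let $y^0=\sum\theta_Ge_G$, so that $z(y^0)=w(y)$. Let $i$ be the largest level at which $y$ has some $u_G\neq0$. Then $\varphi_k(y^0)=\varphi_k(y)$ for $k>i$, and
$$\varphi_i(y^0)-\varphi_i(y)\geq\sum_{\lambda(G)=i}\|u_G\|>0.$$
If $i>j$, take for $\bar y$ the part of $y^0$ of level greater than $j$. If $i\leq j$, then $\Phi(y^0)=\Phi(y)$. In this case the definition of $\Y_F$ shows that $y^0$ satisfies the hypothesis of (a), and we apply (a) to $y^0$. \hfill$\square$

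\medskip
For $v\in[0,\infty]^m$ and $\alpha\in\mathbb{R}_{\geq0}^m$ we write $\langle v,\alpha\rangle=\sum v_i\alpha_i$, where $\infty\cdot0=0$. The next proposition provides the exponents for our equations.

\begin{prop}\label{weights}
There is a function $\psi:\Y\to\mathbb{Q}_{>0}$ with the following property. Let $F$ be essential or empty, and let $v\in[0,\infty]^m$ vanish on $F$. Suppose that
$$\mu=\min_{y\in\Y_F}\frac{\langle v,z(y)_+\rangle}{\psi(y)}$$
satisfies $0<\mu<\infty$, and let $T\subset\Y_F$ be the set on which the minimum is attained. Then
\begin{enumerate}
\item[(i)] $|T|\leq r-\rank L_F+\ell-\lambda(F)$, and $T$ contains at most one central element of each level;
\item[(ii)] $\langle v,w(y)\rangle>\mu\psi(y)$ for every noncentral $y\in\Y_F$.
\end{enumerate}
\end{prop}
\noindent\textbf{Proof.} If $\lambda(F)=\ell$, then $F=[m]^\circ$ and $\Y_F$ is empty, so we only consider $\lambda(F)<\ell$. As $F$ varies and $y,y'$ run through $\Y$, Lemma \ref{beaten} gives finitely many beaten tuples $(\alpha;y_1,\dots,y_k)$. For each of them fix a point $\bar y$ as in the definition and a decomposition $\bar y=\sum t_\eta\eta$, where $\eta\in\Y_F$.

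Put $\psi_0=\sum_{i=1}^\ell C^i\varphi_i$. For $C$ large enough, $\psi_0$ is positive on $\Y$ by (P3), and $\psi=\psi_0$ satisfies all the inequalities
\begin{equation}\label{strict}
\sum t_\eta\psi(\eta)>\psi(y_1)+\cdots+\psi(y_k).
\end{equation}
These are open conditions on the function $\psi:\Y\to\mathbb{R}$.

We impose finitely many further conditions. For every $F$ and every subset of $\Y$ whose vectors $z(y)_+$ are linearly dependent outside $F$, fix one nontrivial relation among them. We require that the numbers $\psi(y)$ do not satisfy this relation. This excludes finitely many hyperplanes. So there is a positive rational $\psi$, close to $\psi_0$, which meets all the conditions.

Now let $v$ and $\mu$ be as in the statement. For each of the beaten tuples belonging to $F$ we have, by (\ref{strict}),
$$\langle v,\alpha\rangle\geq\langle v,z(\bar y)_+\rangle=\sum t_\eta\langle v,z(\eta)_+\rangle\geq\mu\sum t_\eta\psi(\eta)>\mu\sum_{i=1}^k\psi(y_i).$$
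Together with Lemma \ref{beaten}(c) this proves (ii). It also shows that cases (a) and (b) of that lemma cannot occur for $y,y'\in T$.

Hence all faces $G\not\subset F$ which carry a nonzero component of an element of $T$ have level greater than $\lambda(F)$, and they form a single chain. This gives the assertion about central elements. It also shows that the restrictions to $[m]\setminus F$ of the vectors $z(y)$, $y\in T$, lie in the span of the restrictions of $L$ and of at most $\ell-\lambda(F)$ vectors $\one_G$. The restriction map on $L$ has kernel $L_F$. So this span has dimension at most $r-\rank L_F+\ell-\lambda(F)$.

These restricted vectors lie in a common orthant. Their positive parts are therefore their images under one coordinate projection, and satisfy the same dimension bound. Finally, these positive parts are linearly independent. Indeed $v$ is finite on their supports, so a relation among them would hold among the numbers $\langle v,z(y)_+\rangle=\mu\psi(y)$, contrary to the choice of $\psi$. This proves (i). \hfill$\square$

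\medskip
We now write down the equations. Choose a positive integer $N$ such that, for every $y\in\Y$, the number $N_y=N/\psi(y)$ satisfies $N_y\theta_G\in\mathbb{Z}$ and $N_yu_G\in L_G$ for all $G$. Put
$$M_y=x^{N_yz(y)_+},\qquad M'_y=x^{N_y(w(y)+z(y)_-)},\qquad b_y=M_y-\rho(N_yu(y))M'_y.$$
The exponents of $M_y$ and $M'_y$ differ by $N_yu(y)$. So $b_y$ is a monomial multiple of $B(N_yu(y))$, and it belongs to $I$. The monomial $M_{e_G}$ is a power of $\prod_{i\in G}x_i$.

Suppose for the moment that $K$ is infinite. Choose a matrix $(\gamma_{i,y})$ over $K$, with $\ell+r$ rows and with columns indexed by the noncentral $y\in\Y$, all of whose square minors are nonzero. Define
$$\tau_i=\sum_{\lambda(G)=i}M_{e_G}+\sum_y\gamma_{i,y}b_y\quad(1\leq i\leq\ell),\qquad h_k=\sum_y\gamma_{\ell+k,y}b_y\quad(1\leq k\leq r).$$
For $F$ essential or empty, and for $0\leq j\leq\ell$, let
$$P_F=\{\p\in V(I)\mid(\supp\p)^\circ=F\},\qquad W_j=\bigcup_{\lambda(F)\leq j}P_F .$$
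For $\p\in P_F$ we have $M_{e_G}\notin\p$ if and only if $G\subset F$. Hence $W_j$ is the closed subset of $V(I)$ on which all $M_{e_G}$ with $\lambda(G)>j$ vanish, and $W_\ell=V(I)$. If $\lambda(F)=j$, then $P_F$ is the open subset of $W_j$ on which $\prod_{i\in F}x_i$ does not vanish. Since the $b_y$ lie in $I$, we obtain for $1\leq j\leq\ell$
\begin{equation}\label{layers}
W_j\cap V(\tau_j)=W_{j-1},\qquad W_j\setminus V(\tau_j)=\bigsqcup_{\lambda(F)=j}P_F .
\end{equation}
In particular $\tau_{j+1},\dots,\tau_\ell$ vanish on $W_j$.

\begin{prop}\label{local}
Let $F$ be essential or empty, $j=\lambda(F)$, and let $u_1,\dots,u_t$ be a basis of $L_F$. Then $P_F$ is an open subset of
$$Z=V\bigl(\tau_{j+1},\dots,\tau_\ell,\ h_1,\dots,h_{r-t},\ B(u_1),\dots,B(u_t)\bigr).$$
\end{prop}
\noindent\textbf{Proof.} We have $P_F\subset Z$, and $P_F$ is closed in the open set $\prod_{i\in F}x_i\neq0$. So it is enough to show that if $\q\in Z$, $\p\in P_F$ and $\q\subsetneq\p$, then $\q\in P_F$.

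By Lemma \ref{points}(iii), $\q$ contains $B(u)$ for all $u\in L_F$. Hence $b_y\in\q$ for every noncentral $y\notin\Y_F$, since $u(y)\in L_F\otimes\mathbb{Q}$ for such $y$.

Choose a discrete valuation ring of the fraction field of $R/\q$ which dominates $(R/\q)_\p$, and let $\pi$ be a uniformizer. Let $v_i\in[0,\infty]$ be the value of $x_i$. Then $v$ vanishes on $F$. Define $\mu$ as in Proposition \ref{weights}, with $\mu=\infty$ if $\Y_F$ is empty. Thus $N\mu$ is the least value of a monomial $M_y$ with $y\in\Y_F$.

Every $y\in\Y_F$ has $\theta_G>0$ for some $G\not\subset F$, and this $G$ is not contained in $\supp\p$. So $M'_y\in\p$. As $b_y\in\p$, also $M_y\in\p$. Therefore $\mu>0$.

Suppose that $\mu<\infty$. By Proposition \ref{weights}(ii), the value of $M'_y$ exceeds $N\mu$ for every noncentral $y\in\Y_F$. The polynomials $\tau_{j+1},\dots,\tau_\ell,h_1,\dots,h_{r-t}$ are zero in $R/\q$. Divide them by $\pi^{N\mu}$ and pass to the residue field of the valuation. We get $r-t+\ell-j$ homogeneous linear equations satisfied by the residues
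$$\xi_y=\overline{M_y/\pi^{N\mu}}\neq0,\qquad y\in T.$$
By Proposition \ref{weights}(i) there are at least $|T|$ equations. Each central element of $T$ occurs in exactly one of them, and distinct central elements occur in distinct equations. Set these equations aside. The remaining ones involve only the noncentral elements of $T$, and they are at least as numerous as these elements. Their coefficient matrix is a submatrix of $(\gamma_{i,y})$, so it has full column rank. Hence $T$ has no noncentral elements. The equations set aside now give $\xi_y=0$ for the central $y\in T$. This is a contradiction, since $T\neq\emptyset$.

Thus $\mu=\infty$, that is $M_y\in\q$ for all $y\in\Y_F$. Let $S=\supp\q$ and $G=(\overline S)^\circ$. Then $G\supset F$. Suppose that $G\neq F$. Since $L_G=L_{\overline S}$, the single component $(\kappa,c_S)$ at $G$ defines a high point $\bar y$, and $z(\bar y)\leq\one_S$ by Lemma \ref{kappa}. Any element $y$ of a decomposition of $\bar y$ lies in $\Y_F$ and satisfies $\supp z(y)_+\subset S$. Then $M_y\notin\q$, a contradiction.

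So $G=F$ and $L_{\overline S}=L_F$. Lemma \ref{points}(ii) gives $\q\supset I$, and therefore $\q\in P_F$. \hfill$\square$

\begin{thm}\label{main}
Let $K$ be any field and $(L,\rho)$ a partial character on $\mathbb{Z}^m$, where $L$ is a positive lattice of rank $r\geq 1$. Then
$$r\leq \ara(I_{L,\rho})\leq r+\ell(L)\leq 2r.$$
\end{thm}
\noindent\textbf{Proof.} The first inequality is Krull's theorem, and the last was noted in section 2. For the middle one, assume first that $K$ is infinite. Put $\Lambda_j=R/(\tau_{j+1},\dots,\tau_\ell)$. We prove by induction on $j$ that $W_j$ is isolated in $\Spec\Lambda_j$ by $r+j$ elements.

For $j=0$ this is Proposition \ref{local} with $F=\emptyset$. Let $j\geq1$. By (\ref{layers}) and the induction hypothesis, $W_j\cap V(\tau_j)$ is isolated in $\Spec\Lambda_j$ by $\tau_j$ and $r+j-1$ further elements. The sets $P_F$ with $\lambda(F)=j$ are open in $W_j$ and partition $W_j\setminus V(\tau_j)$, so they are closed in $\Spec(\Lambda_j)_{\tau_j}$. By Proposition \ref{local}, each of them is isolated there by $r$ elements. By Lemma \ref{conormal}(ii) their union is isolated by $r$ elements, and so by $r+j-1$ elements. Lemma \ref{glue} completes the induction.

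For $j=\ell$ we find that $V(I)$ is isolated by $r+\ell$ polynomials. By Theorem \ref{bor} it is the zero set of $r+\ell$ polynomials.

Now let $K$ be finite, and let $K'$ be its extension of degree $d$. Choose $(\gamma_{i,y})$ over $K'$ so that all square minors remain nonzero when an arbitrary $K$-automorphism of $K'$ is applied to each row separately. This is possible for large $d$: there are $O(d^{r+\ell})$ conditions, and a random matrix violates each of them with probability $O(|K|^{-d})$. Replace every $\tau_i$ and $h_k$ by its norm from $R\otimes_KK'$ to $R$. Then $h_k\in I$ and $\tau_i\equiv(\sum_{\lambda(G)=i}M_{e_G})^d$ modulo $I$, so (\ref{layers}) still holds. In the proof of Proposition \ref{local} divide by $\pi^{dN\mu}$. Each equation becomes a product of conjugate linear forms in the $\xi_y$, over an algebraic closure of the residue field. One factor of each product vanishes, and this gives the same contradiction. The rest of the proof is unchanged. \hfill$\square$

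\medskip
The polynomials obtained in this way need not be homogeneous, and we give no bound for their degrees. The next example shows that the bound for their number cannot be lowered by more than one.

\begin{ex}\label{segre}
Let $I$ be the toric ideal of $2\times2$ minors of a generic $p\times q$ matrix, where $p,q\geq2$. Its height is $r=(p-1)(q-1)$. The nonempty faces correspond to the submatrices, and a face is essential when its submatrix has at least two rows and two columns. So $\ell=p+q-3$, and Theorem \ref{main} gives $\ara(I)\leq pq-2$. By \cite{BS} the exact value is $pq-3=r+\ell-1$. For $p=2$ and $q=r+1$ it equals $2r-1$.
\end{ex}

\section{Applications}

We first drop the assumption that the lattice is positive.

\begin{thm}\label{twice}
Every lattice ideal of height $r$, over any field, has arithmetical rank at most $2r$. For every $r\geq1$ there is a toric ideal of height $r$ and arithmetical rank $2r-1$.
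\end{thm}
\noindent\textbf{Proof.} Let $(L,\rho)$ be any partial character with $L\neq0$. The lattice
$$L'=\{(-u_1-\cdots-u_m,\,u)\mid u\in L\}\subset\mathbb{Z}^{m+1}$$
is positive and isomorphic to $L$, so $\rho$ defines a character $\rho'$ on it. The substitution $x_0=1$ maps $I_{L',\rho'}$ onto $I_{L,\rho}$. Hence $\ara(I_{L,\rho})\leq\ara(I_{L',\rho'})\leq2r$. The second assertion is Example \ref{segre}. \hfill$\square$

\medskip
Computing local cohomology with the \v{C}ech complex on these equations, we get the following.

\begin{cor}
If $I$ is a lattice ideal of height $r$, then $H^i_I(M)=0$ for every $R$-module $M$ and every $i>2r$. If the lattice is positive, the same holds for $i>r+\ell(L)$.
\end{cor}

Next we consider the case of small face length. The configuration $a_1,\dots,a_m$ is \emph{full} if $\sigma_L$ is the simplex cone on $n$ of the vectors and all the others lie in its interior \cite{KMT2}. Following I.~Peeva and B.~Sturmfels \cite{PS1}, a lattice ideal is \emph{generic} if it is generated by binomials $B(u)$ with $\supp u=[m]$.

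\begin{thm}\label{almost}
Let $L$ be a nonzero positive lattice and $0\leq k<n$. Suppose that the vectors $a_i$ on each face of dimension at most $k$ are linearly independent. Then $\ara(I_{L,\rho})\leq m-k$. In particular $I_{L,\rho}$ is an almost set-theoretic complete intersection, over any field, in each of the following cases:
\begin{enumerate}
\item any $n$ of the vectors $a_1,\dots,a_m$ are linearly independent;
\item the ideal $I_{L,\rho}$ is generic;
\item every proper face of $\sigma_L$ is a simplex cone, and apart from one vector on each extreme ray, all the $a_i$ lie in the interior of $\sigma_L$.
\end{enumerate}
\end{thm}
\noindent\textbf{Proof.} Every essential face has dimension greater than $k$. So $\ell\leq n-k$ and $r+\ell\leq m-k$. For $k=n-1$ this bound is $r+1$. It remains to check that $L_E=0$ for every proper face $E$ in the three cases.

In case (1) the vectors on $E$ do not span $\mathbb{Q}^n$. So there are fewer than $n$ of them, and they are independent. In case (2) put $x_i=0$ for all $i\notin E$. By (\ref{face}) this substitution sends every generator of full support to zero, and so it sends $I_{L,\rho}$ to zero. It fixes $B(u)$ for $u\in L_E$, hence $L_E=0$. Case (3) is clear. \hfill$\square$

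\medskip
Case (3) contains the full configurations and allows the cone to have any number of extreme rays. Case (1) holds for almost all toric ideals. Indeed, fix $m>n$ and consider the $n\times m$ matrices with entries in $\{1,\dots,H\}$. The proportion of them with a vanishing maximal minor is $O(1/H)$. For all the others the arithmetical rank of the toric ideal is $m-n$ or $m-n+1$.

The following example shows how far such equations are from being binomials.

\begin{ex}
Let $m=2k+1\geq3$. Choose $g_1,\dots,g_m\in\mathbb{Q}^2$ sufficiently close to the vertices of a regular $m$-gon centred at the origin, and put
$$L=\mathbb{Z}^m\cap\{(g_1\cdot c,\dots,g_m\cdot c)\mid c\in\mathbb{Q}^2\}.$$
Then $I=I_{L,1}$ is a toric ideal of height $2$. Every nonzero $u\in L$ has at most one zero coordinate, and each of $\supp u_+$ and $\supp u_-$ contains $k$ cyclically consecutive indices. In particular $L$ is positive. A face $E$ with $L_E\neq0$ omits at most one index, and by (\ref{face}) it cannot omit exactly one. So $\ell(L)=1$ and $\ara(I)\leq3$.

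On the other hand, each of the $m$ cyclic intervals $S$ of length $k$ equals $\supp u_+$ for some $u\in L$, so it is not a face. By \cite[Theorem 3.5(i)]{KMT2}, any set of binomials $B(u)$ generating $I$ up to radical contains one with a monomial supported in $S$. The support of this monomial must be equal to $S$. One binomial serves at most two intervals, and therefore $\operatorname{bar}(I)\geq m/2$.
\end{ex}

We do not know whether $r+\ell(L)-1$ equations always suffice. This would make $2r-1$ the exact maximum in Theorem \ref{twice}, and it would make the ideals in cases (1)--(3) of Theorem \ref{almost} set-theoretic complete intersections. For full configurations in positive characteristic it is true by \cite[Theorem 4.4]{KMT2}.

\begin{thebibliography}{99}

\bibitem{B1} M. Barile, \emph{On toric varieties which are almost set-theoretic complete intersections}, arXiv:math/0505067.

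\bibitem{B2} M. Barile, \emph{On simplicial toric varieties of codimension 2}, arXiv:0705.4389.

\bibitem{BMT} M. Barile, M. Morales and A. Thoma, \emph{On simplicial toric varieties which are set-theoretic complete intersections}, J. Algebra 226 (2000), 880--892.

\bibitem{BT} M. Barile and N. Terai, \emph{Arithmetical ranks of Stanley--Reisner ideals of simplicial complexes with a cone}, arXiv:0809.2194.

\bibitem{Bi} C. Bivi\`a-Ausina, \emph{The analytic spread of monomial ideals}, Comm. Algebra 31 (2003), 3487--3496.

\bibitem{Bo} M. Boraty\'nski, \emph{A note on set-theoretic complete intersection ideals}, J. Algebra 54 (1978), 1--5.

\bibitem{BS} W. Bruns and R. Schw\"anzl, \emph{The number of equations defining a determinantal variety}, Bull. London Math. Soc. 22 (1990), 439--445.

\bibitem{EE} D. Eisenbud and E. G. Evans, \emph{Every algebraic set in $n$-space is the intersection of $n$ hypersurfaces}, Invent. Math. 19 (1973), 107--112.

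\bibitem{ES} D. Eisenbud and B. Sturmfels, \emph{Binomial ideals}, Duke Math. J. 84 (1996), 1--45.

\bibitem{K} A. Katsabekis, \emph{Generic lattice ideals and set-theoretic complete intersections}, arXiv:2607.18697.

\bibitem{KMT} A. Katsabekis, M. Morales and A. Thoma, \emph{Stanley--Reisner rings and the radicals of lattice ideals}, arXiv:math/0310313.

\bibitem{KMT2} A. Katsabekis, M. Morales and A. Thoma, \emph{Binomial generation of the radical of a lattice ideal}, arXiv:0811.3833.

\bibitem{KT} A. Katsabekis and A. Thoma, \emph{Specializations of multigradings and the arithmetical rank of lattice ideals}, arXiv:0811.3830.

\bibitem{La} T. Y. Lam, \emph{Serre's Problem on Projective Modules}, Springer, 2006.

\bibitem{PS1} I. Peeva and B. Sturmfels, \emph{Generic lattice ideals}, J. Amer. Math. Soc. 11 (1998), 363--373.

\bibitem{PS2} I. Peeva and B. Sturmfels, \emph{Syzygies of codimension 2 lattice ideals}, Math. Z. 229 (1998), 163--194.

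\end{thebibliography}

\end{document}
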